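\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,urlcolor=black,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{contribution}{Contribution}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dist}{dist}

\title{A Short Proof of the Existence of 2-EFX Allocations of Chores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of fairly assigning indivisible chores to agents whose disutilities are additive. Garg and Murhekar~\cite{GM} proved that envy-freeness up to any chore (EFX) can always be achieved within a factor of $2$. Their proof takes Mahara's theorem on fair and efficient allocations~\cite{Mahara} as its input, and then analyzes a two-phase algorithm that swaps chores in a prescribed order.

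We give a proof of about two pages that assumes only Brouwer's fixed-point theorem. A covering argument supplies prices for the chores, one extremal choice settles the ties, and at most $n$ swaps, made in any order, finish the allocation. In the result, every agent has at most one chore or is envy-free within a factor of $2$.
\end{abstract}

\section{Introduction}

A basic task in fair division is to share out a set of indivisible \textit{chores} among $n$ agents who disagree about how burdensome each chore is. We work with \textit{additive} disutilities, so the cost of a bundle is the sum of the costs of its chores. One cannot ask that no agent envy another, since there may be only one chore. \textit{Envy-freeness up to any chore} (EFX) asks instead that an agent's envy vanish whichever chore is deleted from her bundle. Even this is too much in general~\cite{HT}, which leads to $\lambda$-EFX: after any such deletion, her bundle should cost her at most $\lambda$ times as much as any other bundle would.

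Zhou and Wu~\cite{ZW} obtained $\lambda=O(n^2)$, and Garg, Murhekar, and Qin~\cite{GMQ} obtained $\lambda=4$. The best factor known is $\lambda=2$, due to Garg and Murhekar~\cite{GM}. Their argument rests on Mahara's theorem~\cite{Mahara} that some allocation is \textit{price-EF1} with respect to prices that support it. Written out in full, this route has three stages. The first perturbs the instance and applies the KKM lemma to a family of linear programs over a shrunken simplex. The second runs a discrete algorithm on the optimal allocations to reach price-EF1. The third redistributes the expensive chores by round-robin and then swaps bundles in the same order, with an analysis that maintains three invariants through a five-way case distinction. To our knowledge, no shorter route has appeared, and later work still describes the result in these terms~\cite{Murhekar,QFLLC}. We give one that uses no theorem from fair division.

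\begin{contribution}
We prove, directly from Brouwer's theorem, that every instance with nonnegative additive disutilities has a $2$-\textup{EFX} allocation.
\end{contribution}

We keep the three-stage plan of~\cite{Mahara,GM} and replace the argument at each stage. For the first stage, we parametrize prices by the agents' disutility per unit of payment. An agent whose parameter is zero then earns nothing, which is exactly the boundary condition of the dual KKM lemma, so we need no linear program and no shrinking (Lemma~\ref{lem:prices}). For the second stage, we give every chore a \textit{home} agent and keep as many chores at home as a lower bound on earnings permits. Any such allocation is already price-EF1, so we need no algorithm (Lemma~\ref{lem:ties}). These two lemmas also re-prove Mahara's theorem (Remark~\ref{rem:mahara}). The third stage concerns the general framework of~\cite{GM}.

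\begin{contribution}
We show that the chore-swap framework needs neither a round-robin phase nor a special order of swaps, and we verify it with a single invariant.
\end{contribution}

The order matters in~\cite{GM} because a swap can shrink a bundle to one chore, and this can revive the envy of an agent treated earlier. We avoid the issue by setting the cheap chores of each untreated agent aside and ignoring them in all comparisons. The bundles that are compared then only grow, so a treated agent has nothing to fear from later swaps (Theorem~\ref{thm:swaps}).

\subsection{Other Related Work}

\paragraph{Sources of the Techniques.}
Price-EF1 was introduced by Barman, Krishnamurthy, and Vaish~\cite{BKV}. Igarashi and Meunier~\cite{IM} used the KKM lemma to select welfare weights. It was Mahara~\cite{Mahara} who applied it to the sets on which a given agent can be a least earner, and who combined this with a generic instance whose ties form a forest. We take both ideas from him. Related KKM arguments, each with its own way of extracting one allocation, appear in~\cite{BV,CSV,LLTZ}. Distributing tied items along a forest is the rounding idea of Lenstra, Shmoys, and Tardos~\cite{LST}.

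Chore swaps come from~\cite{GMQ}. Our Definition~\ref{def:split} restates the EFX-friendly allocations of~\cite{GM}, and the way we obtain one from price-EF1 is theirs. Setting chores aside and later inserting each into its owner's cheapest bundle is how Kobayashi, Mahara, and Sakamoto~\cite{KMS} obtain EFX for at most $2n$ chores; Qin et al.~\cite{QFLLC} also use reservation and insertion when there are few chores. We apply this device to whole sets of chores, with no bound on their number.

\paragraph{Approximate-EFX for Chores.}
Before~\cite{GM}, the factor $2$ was known for three agents~\cite{AADM} and for bivalued disutilities~\cite{LWZ}. Murhekar~\cite{Murhekar} and Qin et al.~\cite{QFLLC} independently showed that $(3+\varepsilon)$-EFX allocations can be found in polynomial time. The latter paper also shows that no factor below $11/10$ can be guaranteed.

\section{Preliminaries}\label{sec:prelim}

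\paragraph{Problem Instance.}
There is a set $N=\{1,\dots,n\}$ of agents and a finite set $M$ of chores. We assume $n\ge2$, as there is nothing to prove otherwise. Chore $j$ costs agent $i$ an amount $d_{ij}\ge0$, and $d_i(S)=\sum_{j\in S}d_{ij}$ for $S\subseteq M$. An \textit{allocation} $X=(X_1,\dots,X_n)$ is a partition of $M$ into possibly empty bundles.

\paragraph{Fairness Notions.}
Let $\lambda\ge1$. In an allocation $X$, agent $i$ is \textit{$\lambda$-envy-free} if $d_i(X_i)\le\lambda\, d_i(X_k)$ for all $k\in N$. She is \textit{$\lambda$-EFX} if $d_i(X_i\setminus\{j\})\le\lambda\, d_i(X_k)$ for all $k\in N$ and $j\in X_i$. The allocation is $\lambda$-EFX if every agent is. Note that an agent is $\lambda$-EFX whenever she is $\lambda$-envy-free or has at most one chore.

\paragraph{A Covering Lemma.}
Let $\Delta=\{t\in\R_{\ge0}^n:\sum_i t_i=1\}$. Brouwer's theorem~\cite{Brouwer} states that every continuous map $\Delta\to\Delta$ has a fixed point. We use it through the classical dual form of the KKM lemma (see Scarf~\cite{Scarf}), whose short derivation we include.

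\begin{proposition}\label{prop:cover}
Let $C_1,\dots,C_n$ be closed sets with union $\Delta$, such that $C_i\supseteq\{t\in\Delta:t_i=0\}$ for each $i$. Then some point lies in every $C_i$.
\end{proposition}
\begin{proof}
If not, then $f_{i+1}(t)=\dist(t,C_i)/\sum_k\dist(t,C_k)$, with indices modulo $n$, defines a continuous map $f:\Delta\to\Delta$. At a fixed point $t$, if $t\in C_i$ then $t_{i+1}=0$, and so $t\in C_{i+1}$. Since $t$ lies in one of the sets, it lies in all of them, a contradiction.
\end{proof}

\section{A Simpler Framework for Approximate-EFX}\label{sec:framework}

We first describe a configuration from which a $\lambda$-EFX allocation is easy to reach. Section~\ref{sec:existence} shows how to produce one for $\lambda=2$.

\paragraph{Initial Configuration.}
Each agent has a \textit{core}, which all agents take into account when comparing bundles, and a \textit{reserve} of chores that have been set aside.

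\begin{definition}[$\lambda$-split]\label{def:split}
Consider a partition of $M$ into cores $B_1,\dots,B_n$ and reserves $S_1,\dots,S_n$, and let $\mu_i=\min_{k\in N}d_i(B_k)$. The partition is a \textit{$\lambda$-split} if every agent $i$ satisfies at least one of the following:
\begin{enumerate}[label=(\alph*)]
\item $S_i=\emptyset$ and $d_i(B_i)\le\lambda\mu_i$;
\item $|B_i|=1$ and $d_i(S_i)\le(\lambda-1)\mu_i$.
\end{enumerate}
\end{definition}

\paragraph{Chore Swaps.}
An agent with a nonempty reserve trades her core for the core she finds cheapest, and then adds her reserve to it. Algorithm~\ref{alg:swaps} lets each such agent do this once.

\begin{algorithm}[ht]
\caption{From a $\lambda$-split to a $\lambda$-EFX allocation}\label{alg:swaps}
\begin{algorithmic}[1]
\While{some agent $i$ has $S_i\ne\emptyset$}
\State Choose $\ell\in N$ minimizing $d_i(B_\ell)$, possibly $\ell=i$
\State Exchange $B_i$ and $B_\ell$
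\State $B_i\gets B_i\cup S_i$ and $S_i\gets\emptyset$
\EndWhile
\State \Return $(B_1,\dots,B_n)$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:swaps}
Started from a $\lambda$-split, Algorithm~\ref{alg:swaps} stops after at most $n$ iterations with an allocation in which every agent has one chore or is $\lambda$-envy-free.
\end{theorem}
\begin{proof}
We show that an iteration turns a $\lambda$-split into a $\lambda$-split. It permutes the cores and enlarges one of them, so no $\mu_k$ decreases. Hence every agent other than $i$ and $\ell$ keeps her condition. Since $S_i\ne\emptyset$, agent $i$ satisfied (b) beforehand. Her new core therefore costs her at most $\mu_i+(\lambda-1)\mu_i=\lambda\mu_i$, and she now satisfies (a). If $\ell\ne i$, the new core of $\ell$ is the single chore that $i$ held. The reserve of $\ell$ is unchanged, and $d_\ell(S_\ell)\le(\lambda-1)\mu_\ell$ held under either of (a) and (b). So $\ell$ now satisfies (b).

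Each iteration empties one reserve and leaves the others alone. After at most $n$ iterations the cores form an allocation, in which (a) means $\lambda$-envy-freeness and (b) means having one chore.
\end{proof}

\section{Existence of 2-EFX Allocations}\label{sec:existence}

We now prove the theorem of Garg and Murhekar, in the following form.

\begin{theorem}\label{thm:main}
Every instance with nonnegative additive disutilities has an allocation in which each agent has at most one chore or is $2$-envy-free. In particular, it has a $2$-\textup{EFX} allocation.
\end{theorem}

For a fixed allocation, the property in the theorem is a system of weak linear inequalities in the matrix $d$. There are finitely many allocations, so the matrices for which the theorem holds form a closed set, and it is enough to treat a dense set of matrices. We may thus assume that $d$ is \textit{generic}: its entries are positive, and different subsets of $N\times M$ have different products of entries. (In the coordinates $\log d_{ij}$, the last condition removes only finitely many hyperplanes.)

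\subsection{Choosing the Prices}

For $t\in\Delta$, give chore $j$ the \textit{price} $p_j=\bigl(\max_{i\in N}t_i/d_{ij}\bigr)^{-1}$, and write $p(S)=\sum_{j\in S}p_j$. Prices are positive and continuous in $t$, and
\begin{equation}\label{eq:price}
d_{ij}\ge t_i\,p_j\qquad\text{for all } i\in N,\ j\in M.
\end{equation}
Call $j$ \textit{tight} for $i$ if equality holds. Every chore is tight for at least one agent. An allocation $X$ is \textit{tight} if each chore is tight for its holder, and $p(X_i)$ is the \textit{earning} of agent $i$. Let $F_i$ be the set of chores that are tight for $i$ and for nobody else, and let
\[
\rho=\max_{X\text{ tight}}\ \min_{k\in N}\ p(X_k).
\]
All of these notions depend on $t$.

\begin{lemma}\label{lem:prices}
There is a $t\in\Delta$ for which $p(F_i)\le\rho$ for all $i\in N$.
\end{lemma}
\begin{proof}
Let $C_i$ be the set of $t\in\Delta$ at which some tight allocation makes $i$ a least earner. For a fixed allocation, being tight and making $i$ a least earner are closed conditions on $t$, so $C_i$ is a finite union of closed sets. At every $t$ there is a tight allocation, and it has a least earner, so the sets $C_i$ cover $\Delta$. If $t_i=0$, then no chore is tight for $i$, so she earns nothing and $t\in C_i$.

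By Proposition~\ref{prop:cover}, some $t$ lies in every $C_i$. For each $i$, take a tight allocation $X$ at this $t$ in which $i$ is a least earner. Tightness forces $F_i\subseteq X_i$, and so $p(F_i)\le p(X_i)=\min_k p(X_k)\le\rho$.
\end{proof}

\subsection{Breaking the Ties}

Fix $t$ as in Lemma~\ref{lem:prices}. Let $p_{-1}(S)$ be the price of $S$ after a highest-priced chore is deleted, with $p_{-1}(\emptyset)=0$.

\begin{lemma}\label{lem:ties}
There is a tight allocation $X$ with $p_{-1}(X_i)\le\rho\le p(X_i)$ for all $i\in N$.
\end{lemma}
\begin{proof}
Call a chore \textit{tied} if it is tight for two or more agents. Form a multigraph on $N$ with one edge for each tied chore, joining two agents for whom that chore is tight. This multigraph is a forest. Indeed, suppose chores $j_1,\dots,j_r$ formed a cycle, where $r\ge2$, $j_s$ joins $i_s$ and $i_{s+1}$, and $i_{r+1}=i_1$. Then
\[
\prod_{s=1}^r d_{i_sj_s}=\prod_{s=1}^r t_{i_s}\prod_{s=1}^r p_{j_s}=\prod_{s=1}^r d_{i_{s+1}j_s},
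\]
contrary to genericity. Root each tree. Let the \textit{home} of a tied chore be the endpoint of its edge that is farther from the root, and let the home of a chore in $F_i$ be $i$. Every chore is then tight for its home, and every agent is the home of at most one tied chore.

By the definition of $\rho$, there are tight allocations in which every agent earns at least $\rho$. Among them, choose $X$ with as many chores at home as possible, and consider an agent $i$.

If all chores of $X_i$ are at home, then all but at most one of them lie in $F_i$, so $p_{-1}(X_i)\le p(F_i)\le\rho$. Otherwise some $j\in X_i$ is not at home. Sending $j$ home keeps the allocation tight and lowers only the earning of $i$. By the choice of $X$, it must take that earning below $\rho$. Hence $p_{-1}(X_i)\le p(X_i\setminus\{j\})<\rho$.
\end{proof}

\subsection{Completing the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
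Take $X$ from Lemma~\ref{lem:ties}. If $\rho=0$, then every agent has at most one chore, since prices are positive, and we are done. Otherwise every $X_i$ is nonempty. Let $j_i$ be a highest-priced chore of $X_i$, so that $p(X_i\setminus\{j_i\})\le\rho$, and put
\[
(B_i,S_i)=
\begin{cases}
(X_i,\ \emptyset) & \text{if } p_{j_i}<\rho,\\
(\{j_i\},\ X_i\setminus\{j_i\}) & \text{if } p_{j_i}\ge\rho.
\end{cases}
\]
Every core has price at least $\rho$, so \eqref{eq:price} gives $\mu_i\ge t_i\rho$ for all $i$. As $X$ is tight, an agent in the first case has $d_i(B_i)=t_i\,p(X_i)\le2t_i\rho\le2\mu_i$, and an agent in the second case has $d_i(S_i)=t_i\,p(S_i)\le t_i\rho\le\mu_i$. Thus we have a $2$-split, and Theorem~\ref{thm:swaps} gives the required allocation.
\end{proof}

\begin{remark}\label{rem:mahara}
Lemmas~\ref{lem:prices} and~\ref{lem:ties} also yield the form of Mahara's theorem that is quoted in~\cite{GM}. Given any positive matrix $d$, approach it by generic matrices, and pass to a subsequence along which $X$ is constant and $t$ converges. Prices are jointly continuous in $(d,t)$. In the limit, therefore, $X$ is tight and $p_{-1}(X_i)\le p(X_k)$ for all $i,k$, which is price-EF1. By \eqref{eq:price}, each agent holds only chores that minimize her ratio of disutility to price.
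\end{remark}

\section{Discussion}

We have derived the existence of $2$-EFX allocations from Brouwer's theorem by three short arguments. Theorem~\ref{thm:swaps} can also be used wherever the framework of~\cite{GM} is applied to a $\lambda$-EFX-friendly allocation, as in~\cite{Murhekar}. Such an allocation becomes a $\lambda$-split once each agent with a designated swap chore keeps that chore as her core and puts the rest in reserve.

Two questions remain. The first is computational. Our proof, like the earlier one, does not give a polynomial-time algorithm, but for a generic instance the only inefficient step is to find a point $t$ and a tight allocation in which every agent earns at least $\max_i p(F_i)$. The second is whether a factor below $2$ is possible for EFX. It is not possible for the stronger property in Theorem~\ref{thm:main}: with $n+1$ chores of unit cost, some agent receives at least two and another receives at most one. An improvement must therefore exploit the deletion of a chore from bundles with several chores, which our proof never does.

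\end{document}
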